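# The Morse–Bott–Kirwan condition is detected by a single cohomology group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holm and Karshon proved that a function which is minimally degenerate near each point is minimally degenerate. We replace their hypothesis by the non-vanishing of one group. Let $C$ be a connected critical set that is isolated in its level, and let $k$ be the least Morse index on $C$. Then $C$ has a minimizing manifold if and only if its critical group in degree $k$ is nonzero. We also obtain a pointwise criterion and a global equivariant normal form. Finally, we show that every Riemannian metric gives a smooth Morse stratification for a minimally degenerate function on a closed manifold.

## 1. Introduction

Let $f:M\to\mathbb R$ be smooth. Write $K$ for its critical set, $K_c=K\cap f^{-1}(c)$, and $\operatorname{ind}p$ for the Morse index of $p\in K$. Submanifolds are embedded but need not be closed.

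Let $C\subset K_c$ be closed. A **minimizing manifold** along $C$ is a submanifold $N\supset C$ such that:

- $f|_N$ attains its minimum exactly on $C$;
- for each $p\in C$, the space $T_pN$ is maximal among subspaces on which the Hessian is positive semidefinite.

Given the first condition, the second says that $N$ has codimension $\operatorname{ind}p$ at $p$. The function $f$ is **minimally degenerate** if $K$ is a locally finite disjoint union of closed sets that have minimizing manifolds [K1, HK].

### Previous results

**Locality.** Holm and Karshon [HK, Theorems 2.8 and 2.9] proved that $f$ is minimally degenerate if its restriction to a neighbourhood of each point is. They deduced a normal form $g(y)-|x|^2$ near each critical point. They also showed that the minimizing manifolds can be chosen co-orientable if the Hessians are invariant under an almost complex structure. This is the strongest general criterion I know of. It is the one used in the recent paper [Si], which also gives pointwise criteria for local minima and for functions of one variable.

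**Topology.** Kirwan [K1, §10] showed that a minimally degenerate critical set $C$ of index $k$ contributes $\check H^{*-k}(C)$ to the Morse inequalities. Kirwan and Penington [KP] proved Morse inequalities for general critical sets, with the homology of the Conley index as the local term. I know of a converse to Kirwan's result only for isolated critical points or orbits, where it follows from the Gromoll–Meyer shifting theorem [GM; Ch, §I.5].

**Flows.** Kirwan [K1, §10] proved that the stable sets of a minimally degenerate function are smooth when the metric is chosen so that the gradient is tangent to the minimizing manifolds. See [L] for the special case of the norm-square of a momentum map.

### New results

Call $p\in K$ a **Kirwan point** if $p$ is a local minimum, not necessarily strict, of the restriction of $f$ to some $C^1$ submanifold through $p$ of codimension at most $\operatorname{ind}p$. The submanifold need not contain any other critical point.

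For a closed set $C\subset K_c$ and an abelian group $A$, define the **critical groups**
$$H^q(f,C;A)=\varinjlim_{U\supset C}H^q\big(U,\;U\cap\{f<c\};A\big),$$
where $U$ runs over the open neighbourhoods of $C$. These are the usual local terms of Morse theory. If $M$ is closed and $c$ is the only critical value in $[c-\epsilon,c+\epsilon]$, then, as we recall in §3,
$$H^*(f,K_c;A)\cong H^*(\{f\le c+\epsilon\},\{f\le c-\epsilon\};A).\tag{1}$$

**Theorem A.** *Let $C$ be a nonempty open and closed subset of $K_c$, and let $k=\min_{p\in C}\operatorname{ind}p$. The following are equivalent.*

- **(a)** *There is a minimizing manifold along $C$.*
- **(b)** *Every point of $C$ is a Kirwan point.*
- **(c)** *$H^{\operatorname{ind}p}(f,\{p\};\mathbb Z/2)\ne0$ for every $p\in C$.*
- **(d)** *There are a minimizing manifold $N$ along $C$, a Euclidean vector bundle $E\to N$, and a diffeomorphism $\Psi$ from a neighbourhood of the zero section onto an open subset of $M$, equal to the identity on $N$, such that*
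$$f(\Psi(y,v))=f(y)-|v|^2 .$$

*If $C$ is connected, these are also equivalent to each of the following.*

- **(e)** *$H^k(f,C;\mathbb Z/2)\neq0$.*
- **(f)** *$H^q(f,C;\mathbb Z/2)\cong\check H^{q-k}(C;\mathbb Z/2)$ for all $q$.*

*For connected $C$, a co-orientable minimizing manifold exists if and only if $H^k(f,C;\mathbb Q)\ne0$.*

*If a compact Lie group acts on $M$ preserving $f$ and $C$, then the data in (d) can be chosen equivariant.*

The main implication is (e)⇒(d). It does not assume that the index is constant on $C$, that local minimizing manifolds exist, or that $C$ is compact or regular. The implication (f)⇒(a) is a converse to Kirwan's theorem: the Morse–Bott formula, with shift the least index, holds exactly for her critical sets. The assumption that $C$ is open in $K_c$ is necessary for (a), by Lemma 2.

**Corollary 1.** *In the situation of (1), suppose that all points of $K_c$ have index at least $k$. Then*
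$$\dim H^k(\{f\le c+\epsilon\},\{f\le c-\epsilon\};\mathbb Z/2)$$
*is the number of connected components of $K_c$ that have a minimizing manifold of codimension $k$.*

**Corollary 2** (topological invariance). *Let $(f,C)$ and $(f',C')$ be as in Theorem A, with $C$ and $C'$ connected and of the same least index. Suppose that a homeomorphism of neighbourhoods takes $C$ to $C'$ and $\{f<c\}$ to $\{f'<c'\}$. Then $C$ has a minimizing manifold if and only if $C'$ does.*

**Theorem B.** *If $f$ is minimally degenerate, then all its critical points are Kirwan points, and both $f$ and $\operatorname{ind}$ are locally constant on $K$. Conversely, suppose that all critical points are Kirwan points. Then $f$ is minimally degenerate in each of these cases:*

1. *$f$ is locally constant on $K$ (this is automatic if $f$ is real analytic);*
2. *every $K_c$ is compact and $\operatorname{ind}$ is locally constant on $K$.*

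Case 1 contains the Holm–Karshon theorem. In case 2, local finiteness of the critical values is part of the conclusion.

Theorem A, and Theorem B when $f$ is locally constant on $K$, also hold on second countable Hilbert manifolds if the indices are finite. The proofs below cover this setting and need no Fredholm or Palais–Smale condition. Everywhere else $M$ is finite-dimensional.

**Theorem C.** *Let $C\subset K_c$ be compact and open in $K$, and suppose it has a minimizing manifold of codimension $k$. Take any Riemannian metric, with negative gradient flow $\phi_t$. Then the stable set*
$$S_C=\{z:\ \operatorname{dist}(\phi_t z,C)\to0\text{ as }t\to\infty\}$$
*is a $C^\infty$ submanifold and is a minimizing manifold along $C$.*

*In particular, let $f$ be minimally degenerate on a closed manifold, and let $C$ range over the nonempty sets $K_c\cap\{\operatorname{ind}=k\}$. For every metric, the $S_C$ partition $M$ into smooth submanifolds, and*
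$$\overline{S_C}\subset S_C\cup\bigcup_{f(C')>f(C)}S_{C'} .$$

Section 6 applies Theorem B to convex functions of momentum maps. Section 7 gives examples showing that the hypotheses are needed.

**Sources of the methods.** The spectral subbundle and the use of fibrewise critical points in §2 come from [HK]. They are combined with the parametrized Morse lemma [Hö, Lemma C.6.1]. Lemma 3 is a form of the shifting theorem of [GM]. The sheaf in §3 is the basic object of the Morse theory in [KS]. Section 5 uses Hadamard's graph transform, as in [HPS]; see [BC] for locally invariant manifolds along general compact invariant sets.

## 2. Splitting along a set of constant index

Fix a Riemannian metric, invariant if a compact group is acting. Let $H=\nabla\operatorname{grad}f$, a self-adjoint endomorphism of $TM$. For $p\in K$ write $T_pM=P_p\oplus E_p$, where $P_p$ and $E_p$ are the spectral subspaces of $H_p$ for $[0,\infty)$ and $(-\infty,0)$.

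**Lemma 1.** *Let $X\subset K$ be any set on which the index equals $k$. There are a submanifold $N\supset X$ of codimension $k$, a Euclidean bundle $E\to N$, and a diffeomorphism $\Psi$ from a neighbourhood of the zero section onto an open subset of $M$, equal to the identity on $N$, such that*
$$f(\Psi(y,v))=g(y)-|v|^2,\qquad g=f|_N.\tag{2}$$
*At each $p\in X$ we have $T_pN=P_p$, and the fibre of $E$ is $E_p$. If a compact Lie group preserves $f$ and the metric, everything can be chosen equivariant.*

*Proof.* Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $H$, or its min–max values in the Hilbert case. Put $\lambda_0=-\infty$, and $\lambda_j=+\infty$ for $j>\dim M$. The set
$$W=\{\lambda_k<\min(0,\lambda_{k+1})\}$$
is an open neighbourhood of $X$. Because of the spectral gap, the eigenvectors for $\lambda_1,\dots,\lambda_k$ span a smooth subbundle $E\subset TW$. On this subbundle $H$ is negative definite.

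Let $s$ be the orthogonal projection of $\operatorname{grad}f$ to $E$. Define
$$N=\{z\in W:\ s(z)=0\text{ and }Ds_z|_{E_z}:E_z\to E_z\text{ is invertible}\}.$$
By the implicit function theorem, $N$ is a submanifold of codimension $k$ and $TM|_N=TN\oplus E|_N$. At $p\in X$ we have $s(p)=0$ and $Ds_p=\operatorname{pr}_E\circ H_p$. Hence $p\in N$ and $T_pN=P_p$.

By the tubular neighbourhood theorem, $\exp:E|_N\to M$ is an open embedding near the zero section. Since $df$ vanishes on $E|_N$, Taylor's formula gives
$$f(\exp_yv)=f(y)-\langle\Theta(y,v)v,v\rangle .$$
Here $\Theta(y,v)$ is a symmetric endomorphism of $E_y$, smooth in $(y,v)$, and $\Theta(y,0)=-\frac12H|_{E_y}$ is positive definite. The map
$$(y,v)\mapsto(y,\Theta(y,v)^{1/2}v)$$
is therefore a diffeomorphism between neighbourhoods of the zero section. Composing its inverse with $\exp$ gives $\Psi$.

All these constructions are natural, and the neighbourhoods can be chosen invariant under a compact group. ∎

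**Lemma 2.** *Use the notation of Lemma 1.*

1. *The critical points of $f$ in the image of $\Psi$ are exactly the critical points of $g$. Every local minimum of $g$ is a Kirwan point of index $k$.*
2. *Every Kirwan point in $X$ is a local minimum of $g$.*
3. *If $p\in K_c$ is a Kirwan point, then all nearby points of $K_c$ are Kirwan points of the same index.*
4. *A closed set $C\subset K_c$ that has a minimizing manifold is open in $K_c$.*

*Proof.* Part 1 is immediate from (2).

For part 2, let $p\in X$ be a Kirwan point, let $c=f(p)$, and let $N'$ be a $C^1$ submanifold as in the definition. Trivialize $E$ near $p$, so that $f=g(y)-|x|^2$ with $x\in\mathbb R^k$.

By Taylor's formula the Hessian is positive semidefinite on $T_pN'$, so $T_pN'$ meets the $x$-space trivially. Since $N'$ has codimension at most $k$, it is a graph $x=u(y)$ near $p$. Thus
$$g(y)\ge c+|u(y)|^2\quad\text{near }p,\tag{3}$$
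which proves part 2.

For parts 3 and 4, take $X=\{p\}$. A point of $K_c$ near $p$ has the form $(y,0)$ with $g(y)=c$. By (3) it is a local minimum of $g$, which proves part 3. Also $u(y)=0$, so the point lies in $N'\cap f^{-1}(c)$. When $p\in C$ and $N'$ is a minimizing manifold along $C$, this intersection is $C$. This proves part 4. ∎

**Proof of (a)⇔(b)⇔(d) in Theorem A.** The implications (d)⇒(a)⇒(b) are clear. Assume (b).

By Lemma 2(3) the index is locally constant on $C$. The pieces of $C$ of different index have pairwise disjoint neighbourhoods, so we may assume that the index is constant.

Apply Lemma 1 with $X=C$. By Lemma 2(2), we can shrink $N$ around $C$ so that $g\ge c$ on $N$. We also remove the closed set $K_c\setminus C$ from $N$. A point where $g=c$ is then a critical point of $g$, hence of $f$, and so lies in $C$. Thus $N$ is a minimizing manifold and (d) holds. All the shrinking can be done invariantly. ∎

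The normal bundle of any minimizing manifold, restricted to $C$, is isomorphic to $E|_C$. Conversely, an orientation of $E|_C$ extends over a neighbourhood of the closed set $C$ in $N$. So, when (a) holds,
$$\text{a co-orientable minimizing manifold exists}\iff E|_C\text{ is orientable}.\tag{4}$$
If the Hessians are invariant under an almost complex structure $J$, a $J$-invariant metric makes $E|_C$ a complex bundle. This recovers the co-orientability statement of [HK].

## 3. Critical groups

**Lemma 3.** *Let $p\in K_c$ have index $m$. Then $H^q(f,\{p\};A)=0$ for $q<m$, and*
$$H^m(f,\{p\};A)\cong\begin{cases}A&\text{if $p$ is a Kirwan point,}\\0&\text{otherwise.}\end{cases}$$
*Moreover, suppose that (2) holds near $p$ with $E$ of rank $m$, and that $p$ is a local minimum of $g$. Then restriction gives an isomorphism*
$$\varinjlim_{U\ni p}H^*(U,U\setminus N;A)\longrightarrow H^*(f,\{p\};A).$$

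*Proof.* Assume $c=0$, and write $f=g(y)-|x|^2$ near $p$, with $x\in\mathbb R^m$. A neighbourhood basis at $p$ is given by the boxes $U=B\times D$, where $D=\{|x|<\rho\}$ and $B$ is a coordinate ball about $p$ in $N$ on which $g<\rho^2/4$.

Put $B^-=B\cap\{g<0\}$ and $U^-=U\cap\{f<0\}$. Then
$$U^-=(B^-\times D)\cup\big(U^-\cap\{x\ne0\}\big)\ \subset\ U':=(B^-\times D)\cup\big(B\times(D\setminus0)\big).$$
These two open covers have the same first member and the same intersection $B^-\times(D\setminus0)$. Their second members both deformation retract radially onto $B\times\{|x|=\rho/2\}$. By Mayer–Vietoris, the inclusion $U^-\subset U'$ is an isomorphism in cohomology.

Since $(U,U')=(B,B^-)\times(D,D\setminus0)$, we obtain
$$H^q(U,U^-;A)\cong H^{q-m}(B,B^-;A).$$
This vanishes for $q<m$. For $q=m$ it vanishes whenever $B^-\ne\emptyset$, because $B$ is connected.

By Lemma 2, $B^-$ is empty for small $B$ exactly when $p$ is a Kirwan point. In that case $U'=U\setminus N$. This proves the last assertion, and shows that the limit in degree $m$ is $A$. ∎

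We now assemble these local groups. We use two standard facts about a bounded below complex of sheaves $\mathcal F$ on a metrizable space [KS, Chapter II].

- **(S1)** For a closed subset $C$, we have $H^q(C;\mathcal F|_C)=\varinjlim_{U\supset C}H^q(U;\mathcal F)$.
- **(S2)** If the cohomology sheaves $\mathcal H^q(\mathcal F)|_C$ vanish for $q<k$, then $H^k(C;\mathcal F|_C)=\Gamma(C;\mathcal H^k(\mathcal F)|_C)$.

Take $\mathcal F=R\Gamma_{\{f\ge c\}}(A_M)$, the local cohomology of the constant sheaf with supports in $\{f\ge c\}$. For open $U$,
$$H^q(U;\mathcal F)=H^q(U,U\cap\{f<c\};A).$$
Therefore $H^q(f,C;A)=H^q(C;\mathcal F|_C)$, and the stalk of $\mathcal H^q(\mathcal F)$ at $p\in K_c$ is $H^q(f,\{p\};A)$.

This gives (1). The stalks of $\mathcal F$ are acyclic on $\{f<c\}$ and at regular points of $f^{-1}(c)$. So, for closed $M$,
$$H^*(f,K_c;A)=H^*(\{f\le c\};\mathcal F)=\varinjlim_{\delta\to0}H^*(\{f<c+\delta\},\{f<c\};A).$$
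The gradient flow identifies the last group with the right side of (1).

Now suppose that on some open set we have a splitting (2) of rank $k$ with $g\ge c$. Let $o$ be the orientation sheaf of $E$. The Thom isomorphism and the inclusion $N\subset\{f\ge c\}$ give a morphism
$$(A\otimes o)[-k]\cong R\Gamma_N(A_M)\longrightarrow\mathcal F\tag{5}$$
on that open set. By Lemma 3, it is an isomorphism on stalk cohomology at every point of $K_c$ in the set.

**Proposition 4.** *Let $C\subset K_c$ be closed, with $\operatorname{ind}\ge k$ on $C$. Let $R\subset C$ be the set of Kirwan points of index exactly $k$. Then $H^k(f,C;\mathbb Z/2)$ is isomorphic to the group, under symmetric difference, of the subsets of $R$ that are open and closed in $C$.*

*Proof.* Take $A=\mathbb Z/2$ and $\mathcal L=\mathcal H^k(\mathcal F)|_C$. By Lemma 3 and (S2),
$$H^k(f,C;\mathbb Z/2)=\Gamma(C;\mathcal L).$$

By Lemma 3 again, the stalks of $\mathcal L$ vanish outside $R$. This includes all points of index greater than $k$. By Lemma 2(3), $R$ is open in $C$. By Lemma 2(2) and (5), $\mathcal L|_R$ is locally constant with stalk $\mathbb Z/2$, and hence is constant.

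A section of $\mathcal L$ is therefore determined by its support, which lies in $R$. The support is closed in $C$, as it is for a section of any sheaf. It is open because $\mathcal L$ is constant on the open set $R$.

Conversely, every subset of $R$ that is open and closed in $C$ is the support of a section: take $1$ on the subset and $0$ on its complement. ∎

**End of the proof of Theorem A.** Lemma 3 gives (b)⇔(c). Now let $C$ be connected.

If (e) holds, Proposition 4 gives a nonempty open and closed subset of $C$ consisting of Kirwan points. This subset is all of $C$, so (b) holds.

If (d) holds, the index is $k$ throughout $C$. Then (5) gives
$$H^q(f,C;A)\cong\check H^{q-k}(C;A\otimes o).$$
With $A=\mathbb Z/2$ this is (f), and (f) implies (e).

With $A=\mathbb Q$, the same formula shows that, given (a), we have $H^k(f,C;\mathbb Q)\ne0$ exactly when $E|_C$ is orientable. By (4), it remains to see that $H^k(f,C;\mathbb Q)\ne0$ implies (a). As in Proposition 4, this group is the space of sections of a sheaf that vanishes outside $R$ and is locally constant on $R$. The support of a nonzero section is open, closed and contained in $R$. So $R=C$, and (b) holds. ∎

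**Proof of the corollaries.** Corollary 2 follows from (a)⇔(e).

For Corollary 1, the group in (1) is finite. By Proposition 4, only finitely many subsets of $R$ are open and closed in $K_c$. The minimal nonempty ones form a basis of the group. Each is connected, so it is a component of $K_c$, and by Theorem A it has a minimizing manifold of codimension $k$.

Conversely, a component with such a minimizing manifold lies in $R$ and is open in $K_c$ by Lemma 2(4). So it is one of the basis elements. ∎

## 4. Proof of Theorem B

The first assertion is immediate from the definitions.

**Case 1.** The sets $K_c$ form a locally finite partition of $K$ into open and closed subsets. Apply (b)⇒(a) to each. A real analytic function is locally constant on its critical set by the Łojasiewicz gradient inequality.

**Case 2.** We reduce to case 1. The set $X=\{p\in K:\operatorname{ind}p=k\}$ is open and closed in $K$. Apply Lemma 1 to $X$, and remove $K\setminus X$ from $N$. By Lemma 2, the critical set of $g$ is $X$, and all its points are local minima of $g$. Let $\gamma_t$ be the negative gradient flow of $g$ on $N$.

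For each critical value $a$ of $g$, the set $X_a=X\cap K_a$ is compact and lies in the interior of $\{g\ge a\}$. Choose an open set $W_a\supset X_a$ whose closure is compact and lies in that interior. A point of $\overline{W_a}$ where $g=a$ is a local minimum, so it lies in $X_a$. Hence $g\ge a+\epsilon_a$ on $\partial W_a$ for some $\epsilon_a>0$. The set
$$U_a=W_a\cap\{g<a+\epsilon_a\}$$
is thus a relatively compact, forward invariant, open neighbourhood of $X_a$ on which $g\ge a$.

Fix a critical value $c$ of $g$. For $z\in U_c$ put $\ell(z)=\inf_{t\ge0}g(\gamma_tz)$. The trajectory of $z$ is relatively compact, so $\ell(z)$ is a critical value of $g$.

The function $\ell$ is upper semicontinuous, being an infimum of continuous functions. It is also lower semicontinuous. Indeed, if $\ell(z)=a$, then the trajectory of $z$ accumulates on $X_a$ and so enters $U_a$. Nearby trajectories also enter $U_a$, so $\ell\ge a$ near $z$.

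Thus $\ell$ is continuous. By Sard's theorem its image contains no interval, so $\ell$ is locally constant. Since $\ell=g$ on $X\cap U_c$, and $c$ and $k$ were arbitrary, $f$ is locally constant on $K$. ∎

## 5. Proof of Theorem C

Construct $N$ as in §2 from the given metric. Then $f\ge c$ on $N$. At each $p\in C$, the tangent and normal spaces of $N$ are $P_p$ and $E_p$. The manifold $N$ need not be invariant under the flow. We shall obtain $S_C$ near $C$ as a limit of the manifolds $\phi_j^{-1}(N)$.

The map $\Phi=\phi_1$ fixes each $p\in C$, and $d\Phi_p=e^{-H_p}$. By compactness there is $\kappa>1$ such that, for all $p\in C$,
$$|d\Phi_pv|\le|v|\ \text{ on }P_p,\qquad |d\Phi_pv|\ge\kappa|v|\ \text{ on }E_p.$$

**Step 1: confinement.** *Every neighbourhood $V$ of $C$ contains a neighbourhood $V'$ such that a trajectory starting in $V'$ stays in $V$ as long as $f\ge c$ along it.*

Choose $\rho$ so small that the closed $2\rho$-neighbourhood of $C$ is compact, lies in $V$, and meets $K$ only in $C$. On the shell $\rho\le\operatorname{dist}(\cdot,C)\le2\rho$ we have $|\operatorname{grad}f|\ge\nu$ for some $\nu>0$. Crossing the shell lowers $f$ by at least $\nu\rho$. So we may take
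$$V'=\{\operatorname{dist}(\cdot,C)<\rho\}\cap\{f<c+\nu\rho\}.$$

We also use the following fact. A trajectory that stays in a compact set meeting $K$ only in $C$ exists for all positive time and tends to $C$.

**Step 2: charts.** A point $p\in C$ and orthonormal bases of $P_p$ and $E_p$ determine Fermi coordinates $\chi(y,x)$ about $N$, centred at $p$, with $x\in\mathbb R^k$. Write $B(\delta)$ for the coordinate ball of radius $\delta$. On a sufficiently small common ball these charts form a compact family in the $C^\infty$ topology, $N$ is given by $x=0$, and
$$\operatorname{dist}(\chi(y,x),N)=|x|.\tag{6}$$

Fix $r\ge1$. Choose $\epsilon>0$ so small that
$$0<\theta:=\frac{(1+2\epsilon)^{r+1}}{\kappa-2\epsilon}<1.$$
There is $\delta>0$ with the following property. Whenever the centres of $\chi$ and $\chi'$ are less than $\delta$ apart, the map $F=\chi'^{-1}\Phi\chi$ is defined on $B(\delta)$, its derivatives there are bounded independently of the charts, and
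$$\|DF-\operatorname{diag}(A_1,A_2)\|\le\epsilon\quad\text{on }B(\delta).\tag{7}$$
Here $A_1,A_2$ are constant matrices, depending on the charts, with $|A_1v|\le|v|$ and $|A_2v|\ge\kappa|v|$. This follows by compactness, because $DF(0)$ is itself such a block matrix when the centres coincide.

Put $V=\bigcup_\chi\chi(B(\eta))$, where $0<\eta<\delta/4$ is so small that:

- $\overline V$ and $N\cap\overline V$ are compact, and $K\cap\overline V=C$;
- if $z\in\chi(B(\eta))$ and $\Phi z\in\chi'(B(\eta))$, then the two centres are less than $\delta$ apart.

Let $V'$ be given by Step 1.

**Step 3: derivative bounds.** Call a submanifold $\Sigma$ of the coordinate space *tame at* $w\in\Sigma$ if near $w$ it is a graph $x=u(y)$, with $\|D^su\|\le b_s$ at $w$ for $1\le s\le r+1$. We choose $b_1=1,b_2,\dots,b_{r+1}$ so that the following holds for every $F$ in Step 2.

*If $w\in B(\delta)$ and $\Sigma$ is tame at $F(w)$, then $F^{-1}\Sigma$ is tame at $w$.*

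Write $F=(F_1,F_2)$. Near $w$, the set $F^{-1}\Sigma$ is given by $F_2-u\circ F_1=0$. The $x$-derivative of the left side is
$$L=\partial_xF_2-Du\,\partial_xF_1,$$
and (7) gives $\|L^{-1}\|\le(\kappa-2\epsilon)^{-1}$ at $w$. So $F^{-1}\Sigma$ is locally a graph $x=v(y)$, and
$$\|Dv\|=\|L^{-1}(Du\,\partial_yF_1-\partial_yF_2)\|\le\frac{1+2\epsilon}{\kappa-2\epsilon}\le1 .$$

Put $\psi(y)=F_1(y,v(y))$, so that $\|D\psi\|\le1+2\epsilon$. Differentiating $F_2(y,v(y))=u(\psi(y))$ a total of $s\ge2$ times gives
$$L\,D^sv=D^su(D\psi,\dots,D\psi)+R_s .$$
The term $R_s$ is a universal polynomial in derivatives of $F$ and in derivatives of $u$ and $v$ of orders $1,\dots,s-1$. Hence $\|D^sv\|\le\theta b_s+c_s$, where $c_s$ depends only on $b_1,\dots,b_{s-1}$ and the bounds for $F$. Choose $b_s=c_s/(1-\theta)$ successively.

**Step 4: a $C^r$ graph inside $S_C$.** Fix $p\in C$, a chart $\chi_0$ centred at $p$, and a box
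$$Q=\{|y|<\sigma,\ |x|<2\sigma\}\subset B(\eta)$$
with $\chi_0(Q)\subset V'$. For $j\ge1$, let $\Sigma_j$ be the set of $w\in Q$ for which $\phi_j\chi_0(w)$ is defined and lies in $N$. It contains $0$.

Let $w\in\Sigma_j$. Since $f\ge c$ on $N$, Step 1 shows that the trajectory of $\chi_0(w)$ stays in $V$ up to time $j$. This has two consequences.

First, $\Sigma_j$ is closed in $Q$, because $\overline V$ and $N\cap\overline V$ are compact.

Second, we can choose charts $\chi_i$ with $\Phi^i\chi_0(w)\in\chi_i(B(\eta))$ for $1\le i\le j$. In the last chart $N$ is $\{x=0\}$, which is tame. Applying Step 3 $j$ times shows that $\Sigma_j$ is tame at $w$.

The projection $\Sigma_j\to\{|y|<\sigma\}$ is therefore a local diffeomorphism. Lift the segment $t\mapsto ty$, $0\le t\le1$, starting from $0$. The lift satisfies $|\dot x|\le|y|$, so it stays in a compact subset of $\Sigma_j$ and exists up to $t=1$. Its endpoint depends smoothly on $y$. Thus $\Sigma_j$ contains the graph of a smooth function $u_j$ on $\{|y|<\sigma\}$ with
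$$|u_j(y)|\le|y|,\qquad\|D^su_j\|\le b_s\quad(1\le s\le r+1).$$

By Arzelà–Ascoli, a subsequence converges locally in $C^r$ to a $C^r$ function $u$. By continuity of the flow, the trajectory of $\chi_0(y,u(y))$ stays in $\overline V$ for all positive time. So the graph of $u$ lies in $S_C$.

**Step 5: the graph is all of $S_C\cap\chi_0(Q)$.** Suppose that two distinct points $z,z'\in S_C\cap\chi_0(Q)$ have the same $y$-coordinate. By Step 1 their trajectories stay in $V$. Choose charts $\chi_i$ with $\Phi^iz=\chi_i(w_i)$ and $w_i\in B(\eta)$. We claim that
$$\Phi^iz'=\chi_i\big(w_i+(a_i,e_i)\big)\quad\text{with}\quad|a_i|\le|e_i|<2\eta .$$

For $i=0$ this holds with $a_0=0$ and $e_0\ne0$. If it holds for $i$, then the segment from $w_i$ to $w_i+(a_i,e_i)$ lies in $B(4\eta)\subset B(\delta)$. Integrating (7) along the segment gives
$$|a_{i+1}|\le(1+2\epsilon)|e_i|\le(\kappa-2\epsilon)|e_i|\le|e_{i+1}| .$$
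Both $\Phi^{i+1}z$ and $\Phi^{i+1}z'$ lie in $V$, and so lie at distance less than $\eta$ from $N$. By (6), $|e_{i+1}|<2\eta$. This proves the claim.

But $\kappa-2\epsilon>1$, so $|e_i|$ grows without bound. This is a contradiction.

**Step 6: conclusion.** By Steps 4 and 5, $S_C$ is a $C^r$ submanifold of codimension $k$ in a neighbourhood of $C$. This neighbourhood depends on $r$. However, every trajectory in $S_C$ enters it, and $S_C$ is invariant under the local diffeomorphisms $\phi_t$. Hence $S_C$ is $C^r$ everywhere. Since $r$ is arbitrary, $S_C$ is $C^\infty$.

We have $f>c$ on $S_C\setminus C$, because $f$ decreases strictly along nonconstant trajectories. So $S_C$ is a minimizing manifold.

Finally, let $M$ be closed and $f$ minimally degenerate. The limit set of a trajectory is a connected subset of $K$, so the $S_C$ partition $M$. Let $z\in\overline{S_C}\cap S_{C'}$. Then $f\ge f(C)$ along the trajectory of $z$, so $f(C')\ge f(C)$. If equality holds, Step 1 applied to $C'$ shows that points of $S_C$ near $z$ lie in $S_{C'}$. Hence $C=C'$. ∎

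## 6. An application to momentum maps

Holm and Karshon use their theorem and the Marle–Guillemin–Sternberg normal form to reprove Kirwan's theorem that $\|\mu\|^2$ is minimally degenerate. The pointwise criterion gives a short proof of a more general statement.

Convex functions of $\mu$ go back to Atiyah–Bott and Kirwan. The case of a torus acting on a compact Kähler manifold is in [K2], and critical points of strictly convex functions on Kähler manifolds are studied in [LSW]. I claim no priority for the strictly convex case. The proof below needs no strict convexity, compactness of $M$, or Kähler structure.

**Theorem D.** *Let a compact Lie group $G$ act on a symplectic manifold $(M,\omega)$ with equivariant momentum map $\mu$. Let $h:\mathfrak g^*\to\mathbb R$ be smooth, invariant and convex. Then $f=h\circ\mu$ is minimally degenerate, with $G$-invariant co-orientable minimizing manifolds.*

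*Proof.* Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. For $p\in K$, put $\xi=\operatorname{grad}h(\mu(p))$ and $\mu^\xi=\langle\mu,\xi\rangle$. Since $d\mu^\xi_p=df_p=0$, the vector field $\xi_M$ vanishes at $p$. Convexity and the chain rule give
$$f-f(p)\ge\mu^\xi-\mu^\xi(p),\qquad \operatorname{Hess}_pf=\operatorname{Hess}_p\mu^\xi+D^2h(d\mu_p\,\cdot\,,d\mu_p\,\cdot\,).\tag{8}$$

*Every critical point is a Kirwan point.* Apply the equivariant Darboux theorem to the torus generated by $\xi$. It gives symplectic coordinates centred at $p$ in which
$$\mu^\xi-\mu^\xi(p)=\sum_j a_j|z_j|^2.$$
Let $V_+$ and $V_-$ be the sums of the coordinate planes with $a_j\ge0$ and with $a_j<0$. Let $O=T_p(G\cdot p)$.

Choose a subspace $\mathfrak m\subset\mathfrak g$ that the infinitesimal action maps isomorphically onto a complement of $V_+$ in $V_++O$. For small $\zeta\in\mathfrak m$ and $v\in V_+$, the points $\exp(\zeta)\cdot v$ form a submanifold $N'$ with $T_pN'=V_++O$. By (8) and the invariance of $f$, we have $f\ge f(p)$ on $N'$.

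The symplectic orthogonal of $T_pN'$ is
$$V_-\cap O^\omega=V_-\cap\ker d\mu_p.$$
By (8), the Hessian of $f$ is negative definite on this space. Its dimension is $\operatorname{codim}N'$, so $\operatorname{codim}N'\le\operatorname{ind}p$.

*The function $f$ is locally constant on $K$.* Let $T$ be a maximal torus, with momentum map $\mu_T$. For $p\in M$, let $\mathfrak t_p\subset\mathfrak t$ be the stabilizer algebra, and put
$$\mathcal A_p=\mu_T(p)+(\mathfrak t\cap\mathfrak t_p^\perp).$$

Only finitely many affine spaces $\mathcal A_p$ occur near any point $q$. Indeed, nearby stabilizers are contained in the stabilizer $T_q$, whose action we may linearize at $q$. So only finitely many $\mathfrak t_p$ occur. The segment from $q$ to $p$ is fixed by $\mathfrak t_p$, so Hamilton's equation gives $\mu_T(p)-\mu_T(q)\perp\mathfrak t_p$. Thus $\mathcal A_p$ is determined by $q$ and $\mathfrak t_p$.

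Now let $p$ be a critical point in a fixed compact $G$-invariant set. After moving $p$ by $G$, we have $\mu(p)\in\mathfrak t$. Then $\xi$ is fixed by $T$, so $\xi\in\mathfrak t$, and hence $\xi\in\mathfrak t_p$. Thus $\mu(p)$ is a critical point of the convex function $h|_{\mathcal A_p}$, and $f(p)=\min_{\mathcal A_p}h$. So $f$ has only finitely many critical values on the compact set. It follows that $f$ is locally constant on $K$.

Theorems A and B now give minimal degeneracy, with invariant minimizing manifolds.

*Co-orientability.* Use an invariant metric. Let $\Lambda_p$ be the linearization at $p$ of $\xi_M$, where $\xi=\operatorname{grad}h(\mu(p))$. It is skew-adjoint, depends continuously on $p\in K$, and commutes with $H_p$. So it preserves $E_p$.

By (8), the Hessian of $f$ is positive semidefinite on $\ker\Lambda_p$. Hence $\Lambda_p$ is invertible on $E_p$. The nondegenerate two-form $\langle\Lambda\cdot,\cdot\rangle$ orients $E$ over $K$, and (4) applies. ∎

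For compact $M$, Theorem C shows that the Morse strata of $h\circ\mu$ are smooth for every metric, whether or not it is compatible with $\omega$.

## 7. Examples

**Condition (b) cannot be checked on a dense open subset.** On $\mathbb R^3$ let $f=\rho^4(z^2-\rho^2)$, where $\rho^2=x^2+y^2$. The critical set is the $z$-axis, and the index is $0$ along it. Every point of the axis except the origin is a Kirwan point.

**The least index is the right degree in (e) and (f).** On $S^1\times\mathbb R$ let $f=-x^4-x^2\sin^2\vartheta$. The critical set is $C=\{x=0\}$, and $H^q(f,C;A)\cong H^{q-1}(C;A)$. The index is $1$ except at two points, where it is $0$. So the Morse–Bott formula holds with the generic index, but there is no minimizing manifold.

**Theorem B needs a hypothesis beyond Kirwan points.** On $\mathbb R$ let
$$f(y)=e^{-1/y^2}\big(2+\sin(3/y^2)\big),\qquad f(0)=0.$$
The origin is a strict minimum, and all other critical points are nondegenerate. So all critical points are Kirwan points. They accumulate at $0$ with positive critical values, so $f$ is not minimally degenerate.
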